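# Ordinal Majorization under White and Colored Noise via Spectral Densities

Claude

*Autonomous unpublished manuscript*

## Abstract

Observational noise is expected to flatten the ordinal pattern distribution of a time series. Sapienza (2026) expressed this as a majorization relation and proved it when the noise is exchangeable and the gaps between sorted values are independent of the pattern. For Gaussian signals, this gap hypothesis holds only if all patterns are equally likely. We remove both hypotheses for stationary Gaussian signals and noise with regular spectra. We give an explicit spectral criterion under which exact majorization holds at every sufficiently large embedding dimension, and we show that the criterion is necessary apart from cases of equality. White noise satisfies it for every correlated signal in the class, whereas colored noise can reverse the order, however small its amplitude. The proof rests on a formula for the Rényi permutation entropies of all orders. We also obtain exact majorization for chaotic maps under colored noise, beyond an explicit embedding dimension.

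## 1 Introduction

Describing a time series by the relative order of nearby values avoids many modelling choices. The ordinal patterns of Bandt and Pompe (2002) make this idea precise, and the complexity-entropy causality plane of Rosso et al. (2007) uses their distribution to separate chaotic from stochastic dynamics.

Measured signals contain noise, so it matters how noise changes this distribution. Ricci and Politi (2022) studied weak noise through a multifractal analysis, and Amigó et al. (2021) studied the growth in the number of patterns. The closest work to ours is Sapienza (2026), who proved that the noiseless distribution majorizes the noisy one under three hypotheses: the embedding has a density, its sorted gaps are independent of its pattern, and the noise is conditionally exchangeable. That paper reports numerical evidence beyond these hypotheses. It leaves Gaussian noise with a generic kernel open, and conjectures a relaxed form of majorization for small noise. Its hypotheses also exclude the standard test signals. Deterministic maps have no density in high embedding dimension, and Gaussian signals satisfy the gap hypothesis only trivially (Section 2.1).

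In this work we prove exact majorization for these signals when the patterns are long. We make three contributions:

1. A spectral criterion for majorization with Gaussian signals and Gaussian noise with a general kernel. It is sufficient, and necessary up to equality cases.
2. A formula for the exponential rates of all moments of the pattern probabilities of a Gaussian process, and of its largest and smallest probabilities.
3. Applications to white noise, to exponentially correlated noise, where we find a sharp threshold, and to chaotic maps.

The principle that Rényi divergences decide majorization in large samples is known for independent repetitions (Jensen, 2019; Mu et al., 2021), and we adapt that large deviation strategy. Long ordinal patterns do not have product distributions, so the main work is to find their divergences. The answer is the known Rényi divergence rate between Gaussian processes (Gil et al., 2013), minimized over white reference processes. This is in the spirit of Hájek's (1974) theorem that ranks of independent samples are asymptotically sufficient in the Bahadur sense.

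## 2 Methods

We sample the series at the embedding delay $\tau$, so all correlations and spectra below refer to that lag. A vector $x\in\mathbb R^d$ has pattern $\pi$ if it belongs to the cone
$$C_\pi=\{x: x_{\pi(1)}<\dots<x_{\pi(d)}\}.$$
We write $u$ for the uniform distribution on the $d!$ patterns and $\mathbb E_u$ for the corresponding average.

Let $\mathcal F$ be the class of even, $2\pi$-periodic, Lipschitz and strictly positive functions, and let $\langle F\rangle$ denote the average of $F$ over a period. A stationary Gaussian process with spectral density $f$ has covariance matrices
$$T_d(f)_{jk}=\langle f(\omega)\cos((j-k)\omega)\rangle .$$
Its pattern distribution is denoted by $p_f$, and we set $L_f=d!\,p_f$. The class $\mathcal F$ contains the spectra of all causal invertible ARMA processes, including the sampled Ornstein–Uhlenbeck process. Constant means do not affect patterns, so we take them to be zero.

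Our observation model is
$$y_t=x_t+\varepsilon_t+\zeta_t ,$$
with three independent components. The signal $x$ is Gaussian with spectral density $f\in\mathcal F$. The noise $\varepsilon$ is Gaussian with Lipschitz spectral density $g\ge0$, so $x+\varepsilon$ has spectral density $h=f+g$. The optional term $(\zeta_1,\dots,\zeta_d)$ is any exchangeable vector, such as i.i.d. outliers with an arbitrary law.

### 2.1 Ordinal Majorization

Let $S_k(p)$ be the sum of the $k$ largest entries of $p$. We write $\tilde p\prec p$ if $S_k(\tilde p)\le S_k(p)$ for every $k$.

We first explain why the gap hypothesis must be dropped. For a nondegenerate centered Gaussian vector, the joint density of the pattern $\pi$ and the sorted gaps $\Delta$ is positive and continuous on $[0,\infty)^{d-1}$. At $\Delta=0$ it has the same value for every $\pi$. If $\pi$ and $\Delta$ are independent, the ratio of these densities for two patterns is the constant $p(\pi)/p(\pi')$. Letting $\Delta\to0$ gives $p=u$.

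To state our criterion, define for $\alpha\in\mathbb R\setminus\{0,1\}$
$$\psi_\alpha(v)=\frac{\alpha v+\ln(1-\alpha+\alpha e^{-v})}{2\alpha(1-\alpha)},$$
with value $+\infty$ where the logarithm is undefined. The limiting cases are $\psi_0(v)=\frac12(e^{-v}-1+v)$ and $\psi_1(v)=\frac12(e^{v}-1-v)$. In all cases
$$\psi_\alpha'(v)=\frac{1-e^{-v}}{2(1-\alpha+\alpha e^{-v})},\tag{1}$$
so $\psi_\alpha$ is strictly convex on its domain, with minimum $\psi_\alpha(0)=0$. We measure how far $f$ is from a white spectrum by
$$R_\alpha(f)=\min_{s>0}\big\langle\psi_\alpha(\ln(f/s))\big\rangle,\qquad 
R_{\infty}(f)=\frac12\Big\langle\ln\frac{\max f}{f}\Big\rangle,\qquad 
R_{-\infty}(f)=\frac12\Big\langle\ln\frac{f}{\min f}\Big\rangle .$$

**Theorem 1.** *Let $f,h\in\mathcal F$. Let $Y\sim\mathcal N(0,T_d(h))$, let $\zeta$ be an exchangeable vector independent of $Y$, and let $\tilde p$ be the pattern distribution of $Y+\zeta$.*

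*(a) If $R_\alpha(h)<R_\alpha(f)$ for every $\alpha\in[-\infty,\infty]$, there is $d_0=d_0(f,h)$ such that $\tilde p\prec p_f$ for all $d\ge d_0$ and all $\zeta$.*

*(b) If $R_\alpha(h)>R_\alpha(f)$ for some $\alpha\in[-\infty,\infty]$, then $p_h\not\prec p_f$ for all large $d$.*

*(c) If $R_1(h)>R_1(f)$, then $\max_k\,[S_k(p_h)-S_k(p_f)]\to1$.*

*Proof.* See Appendix B. ∎

The conclusion of (a) has no error term: all the partial-sum inequalities hold at once. Its hypothesis can often be checked without evaluating any $R_\alpha$.

**Corollary 1.** *Let $f,h\in\mathcal F$, with $f$ nonconstant. Suppose $h=\chi(f)$, where $\chi(z)$ is nondecreasing and $\chi(z)/z$ is strictly decreasing on $[\min f,\max f]$. Then the hypothesis of Theorem 1(a) holds.*

*Proof.* Fix $\alpha\in\mathbb R$, and let $s\in[\min f,\max f]$ be the minimizer defining $R_\alpha(f)$ (Lemma 1). The number $\ln(h/\chi(s))$ lies between $0$ and $\ln(f/s)$, and differs from the latter wherever $f\ne s$. Since $\psi_\alpha$ is strictly monotone on each side of $0$,
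$$R_\alpha(h)\le\langle\psi_\alpha(\ln(h/\chi(s)))\rangle<R_\alpha(f).$$
For $\alpha=\pm\infty$, make the same comparison with $s=\max f$ and $s=\min f$. ∎

### 2.2 Permutation entropies and the complexity-entropy plane

The quantities $R_\alpha$ enter because they determine the multifractal structure of the pattern distribution.

**Theorem 2.** *For $f\in\mathcal F$ and every $\alpha\in\mathbb R$,*
$$\lim_{d\to\infty}\frac1d\ln\mathbb E_u L_f^\alpha=\alpha(\alpha-1)R_\alpha(f).$$
*Moreover, $\frac1d\ln\max L_f\to R_\infty(f)$ and $\frac1d\ln\min L_f\to-R_{-\infty}(f)$. For $\alpha>0$, including the Shannon case $\alpha=1$, the Rényi permutation entropy of order $\alpha$ is*
$$H_\alpha[p_f]=\ln d!-\alpha R_\alpha(f)\,d+o(d).$$

*Proof.* See Appendix A. ∎

In particular, the Shannon entropy deficit per sample is $R_1(f)=\frac12(\ln\langle f\rangle-\langle\ln f\rangle)$, a classical measure of spectral flatness.

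Under Theorem 1(a), noise cannot decrease any Schur-concave function of the pattern distribution once $d\ge d_0$. Thus the normalized entropy $\mathcal H$ does not decrease, and the Jensen–Shannon divergence from $u$ does not increase. The noisy point therefore lies in the admissible zone of Sapienza (2026): to the right of the noiseless point and below the ray joining that point to the origin.

## 3 Results

We apply the criterion to white and colored noise, and then treat chaotic signals by a separate argument.

### 3.1 White noise

Let $f\in\mathcal F$ be nonconstant and fix $\sigma_0>0$. Corollary 1 applies with $\chi(z)=z+\sigma_0^2$. Any further white noise can be included in $\zeta$. Hence there is a single $d_0(f,\sigma_0)$ such that
$$p_{f+\sigma^2}\prec p_f\qquad\text{for all } d\ge d_0\text{ and all }\sigma\ge\sigma_0 ,$$
and this remains true after adding any independent exchangeable noise.

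We may also regard $f+\sigma_1^2$ as the signal. For any finite grid $0\le\sigma_1<\dots<\sigma_n$ and all large $d$, this gives
$$p_{f+\sigma_n^2}\prec\dots\prec p_{f+\sigma_1^2}.$$
This is the monotonicity on which the noise upper bound of Sapienza (2026) relies.

### 3.2 Colored noise

Consider an Ornstein–Uhlenbeck signal with autocorrelation $r^{|k|}$, $0<r<1$, and nonzero Gaussian noise with autocorrelation $\rho^{|k|}$, $0\le\rho<1$. Take $\zeta=0$. Then
$$f\propto\frac1{1+r^2-2r\cos\omega},\qquad g\propto\frac1{1+\rho^2-2\rho\cos\omega}.$$

**Corollary 2.** *For any noise amplitude:*

- *if $\rho<r$, then $\tilde p\prec p$ for all large $d$;*
- *if $\rho=r$, then $\tilde p=p$ for all $d$;*
- *if $\rho>r$, then $p\prec\tilde p$ for all large $d$, and $\max_k[S_k(\tilde p)-S_k(p)]\to1$.*

*Proof.* Both $f$ and $h=f+g$ are strictly increasing in $\cos\omega$. The derivative of $g/f$ with respect to $\cos\omega$ has the sign of $(\rho-r)(1-\rho r)$. For $\rho<r$, apply Corollary 1. For $\rho>r$, apply it with $f$ and $h$ exchanged, and use Theorem 1(c). For $\rho=r$, $h$ is a multiple of $f$. ∎

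Noise with a longer memory than the signal therefore makes the observations look more ordered. The violation of $\tilde p\prec p$ approaches the largest possible value, however weak the noise. A small-noise relaxation of majorization for general kernels consequently cannot be uniform in $d$.

The same threshold appears at $d=3$. Each monotone pattern has probability $\frac14+\frac1{2\pi}\arcsin c$, where $c$ is the correlation of consecutive increments, and the other four patterns are equally likely (Bandt and Shiha, 2007). The uniform distribution corresponds to $c=-\frac12$. Noise moves $c$ from $-(1-r)/2$ toward $-(1-\rho)/2$, which flattens the distribution exactly when $\rho<r$.

Shannon entropy alone does not decide majorization. For nonconstant $f$, let $g$ be a positive constant $\sigma^2$ plus an even Lipschitz peak. As the peak narrows at fixed height, $R_1(h)\to R_1(f+\sigma^2)<R_1(f)$. If that height is large enough, then also $R_\infty(h)>R_\infty(f)$ for narrow peaks. Such narrow-band interference raises the permutation entropy for large $d$, yet majorization fails.

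### 3.3 Chaotic signals

For deterministic signals, the scarcity of allowed patterns gives an explicit threshold.

**Proposition 1.** *Let the signal take values in an interval of length $l$, have no ties almost surely, and have at most $N_d$ patterns of positive probability. Add independent stationary Gaussian noise with bounded spectral density $g$ such that $\bar g=\exp\langle\ln g\rangle>0$. Put*
$$c=\frac{\sqrt{\sup g}+l/\sqrt{2\pi}}{\sqrt{\bar g}} .$$
*Then $\tilde p\prec p$ whenever $d!\ge N_d\,c^d$.*

*Proof.* Let $v=\sup g$. We have $T_d(g)\le vI$. We also have $\det T_d(g)\ge\bar g^{\,d}$, because every finite-past prediction variance is at least $\bar g$ (Grenander and Szegő, 1958).

Let $b(y)$ be the supremum of the $\mathcal N(x,v)$ density at $y$, over $x$ in the given interval. Then $\int b=1+l/\sqrt{2\pi v}$, and the density of the observed vector is at most $(v/\bar g)^{d/2}\prod_i b(y_i)$. This bound is symmetric in the coordinates and has integral $c^d$. Hence every entry of $\tilde p$ is at most $c^d/d!\le1/N_d$, and
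$$S_k(\tilde p)\le\min(1,k/N_d)\le S_k(p).\qquad∎$$

For the logistic map, $x_j-x_i$ with $i<j$ is a polynomial of degree $2^{j-1}$ in $x_1$. Counting roots gives $N_d\le1+\sum_{j=2}^d(j-1)2^{j-1}\le d\,2^d$. Since $d!\ge(d/e)^d$ and $d^{1/d}\le e^{1/e}$, majorization holds for all $d\ge8c$.

For the Hénon map, patterns are sign sequences of $\binom d2$ polynomials in two variables, of degree at most $2^{d-1}$. Warren (1968) bounds the number of strict sign sequences of $n\ge2$ such polynomials of degree at most $\delta$ by $(2e\delta n)^2$. Thus $N_d=O(d^44^d)$, and majorization holds for all large $d$ on any bounded invariant set without ties.

## 4 Conclusions

For long patterns, ordinal majorization requires neither independent gaps nor exchangeable noise. For Gaussian processes with spectra in $\mathcal F$, it is decided, apart from equality cases, by whether noise lowers all the spectral quantities $R_\alpha$. White noise lowers them for every correlated signal, while colored noise can lower them, raise them, or do some of each. For bounded signals with exponentially many patterns, majorization holds under all the kernels of Proposition 1.

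## 5 Perspectives

Several questions remain open. The threshold $d_0$ in Theorem 1 is not explicit, so the theorem does not certify a particular dimension such as $d=5$. In this respect it complements the fixed-dimension theorem of Sapienza (2026) and does not contain it. We do not know whether white noise gives majorization at every $d$ for every stationary Gaussian signal, or whether $d_0$ stays bounded as the noise vanishes. The equality cases of the criterion are undecided in general. Long-memory signals, such as fractional Gaussian noise, lie outside $\mathcal F$ and need a different analysis.

## Appendix A. Proof of Theorem 2

Write $\Sigma=T_d(f)$, $K=\Sigma^{-1}$, $m=1/\max f$ and $M=1/\min f$, so that $mI\le K\le MI$. Let $\varphi_\Sigma$ be the $\mathcal N(0,\Sigma)$ density. We use two standard Toeplitz limits (Grenander and Szegő, 1958). For $F$ continuous on $[\min f,\max f]$,
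$$\tfrac1d\operatorname{tr}F(\Sigma)\to\langle F(f)\rangle,\qquad\|F(\Sigma)-T_d(F(f))\|_{\rm HS}^2=o(d).\tag{2}$$
For polynomial $F$ and trigonometric polynomial $f$, the two matrices differ in boundedly many entries, each bounded. Uniform approximation gives the general case.

### A.1 Comparison with white noise

For $s>0$, let $Z\sim\mathcal N(0,sI)$ and $\ell_s=\varphi_\Sigma/\varphi_{sI}$. If $\zeta$ is exchangeable and independent of $Z$, the pattern of $Z+\zeta$ is uniform. If $\zeta$ is also independent of $X\sim\mathcal N(0,\Sigma)$, a change of measure gives a version of Hoeffding's (1951) rank formula:
$$d!\,\mathbb P(X+\zeta\in C_\pi)=\mathbb E[\ell_s(Z)\mid Z+\zeta\in C_\pi].\tag{3}$$

Suppose $1-\alpha+\alpha s/f>0$ everywhere. Diagonalizing $\Sigma$ and using (2),
$$\tfrac1d\ln\mathbb E\,\ell_s(Z)^\alpha\to G(\alpha,s):=-\tfrac12\big\langle\alpha\ln(f/s)+\ln(1-\alpha+\alpha s/f)\big\rangle.\tag{4}$$
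Note that $G(\alpha,s)=\alpha(\alpha-1)\langle\psi_\alpha(\ln(f/s))\rangle$. Put $\Lambda(\alpha)=\alpha(\alpha-1)R_\alpha(f)$.

**Lemma 1.** *The minimum defining $R_\alpha(f)$ is attained at a unique $s_\alpha\in[\min f,\max f]$, which is smooth in $\alpha$. The function $q_\alpha=(1-\alpha+\alpha s_\alpha/f)^{-1}$ belongs to $\mathcal F$, and*
$$\langle q_\alpha\rangle=s_\alpha\langle q_\alpha/f\rangle=1,\qquad\Lambda'(\alpha)=\tfrac12\langle\ln(s_\alpha/f)\rangle,\qquad\Lambda(\alpha)-\alpha\Lambda'(\alpha)=\tfrac12\langle\ln q_\alpha\rangle .$$
*Also $\Lambda'(0)=-R_0$, $\Lambda'(1)=R_1$ and $\Lambda'(\pm\infty)=\pm R_{\pm\infty}$. If $f$ is nonconstant, $\Lambda'$ is strictly increasing.*

*Proof.* Let $q=(1-\alpha+\alpha s/f)^{-1}$. The values of $s$ for which the denominator is everywhere positive are:

- all $s>0$, if $0\le\alpha\le1$;
- $s>(1-1/\alpha)\max f$, if $\alpha>1$;
- $s<(1-1/\alpha)\min f$, if $\alpha<0$.

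The objective is strictly convex in $\ln s$. By (1), its critical points are the zeros of $E(\alpha,s)=\langle(1-s/f)q\rangle$. Direct computation gives
$$\partial_sE=-\langle q^2/f\rangle<0,\qquad\partial_\alpha E=\langle(1-s/f)^2q^2\rangle,\qquad\langle q\rangle=1+\alpha E .$$
Within the domain, $E\ge0$ for $s\le\min f$ and $E\le0$ for $s\ge\max f$. At the endpoint involving $1-1/\alpha$, the denominator of $q$ is a nonnegative Lipschitz function with a zero. Hence $\langle q\rangle\to\infty$ there, so $E\to+\infty$ if $\alpha>1$ and $E\to-\infty$ if $\alpha<0$.

Thus $E$ has a unique zero $s_\alpha$, and it lies in $[\min f,\max f]$. The implicit function theorem shows that $s_\alpha$ is smooth, and strictly increasing if $f$ is nonconstant. The equation $E=0$ gives the two normalizations.

Since $\partial_sG(\alpha,s_\alpha)=0$, we have $\Lambda'(\alpha)=\partial_\alpha G(\alpha,s_\alpha)$, which yields the two remaining identities. The values at $0$ and $1$ follow by differentiating $\alpha(\alpha-1)R_\alpha$. Finally, the domain constraints force $s_\alpha\to\max f$ as $\alpha\to\infty$, and $s_\alpha\to\min f$ as $\alpha\to-\infty$. ∎

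For $\alpha\notin[0,1]$, Jensen's inequality in (3) with $s=s_\alpha$ gives
$$\mathbb E_uL_f^\alpha\le e^{d\Lambda(\alpha)+o(d)}.\tag{5}$$
Moreover, $\ell_s\le(s^d/\det\Sigma)^{1/2}$ for $s=\max f$, and the reverse inequality holds for $s=\min f$. Therefore
$$e^{-dR_{-\infty}(f)-o(d)}\le L_f\le e^{dR_\infty(f)+o(d)}.\tag{6}$$
By (3), both (5) and (6) also hold for the pattern distribution of $X+\zeta$, uniformly in $\zeta$.

### A.2 Probabilities of typical patterns

The next lemma evaluates $p_f$ on a pattern generated by another Gaussian process.

**Lemma 2.** *Let $f,q\in\mathcal F$ with $\langle q\rangle=1$, and put $\kappa=\langle q/f\rangle$. Let $\Pi$ have distribution $p_q$. Then*
$$\tfrac1d\ln L_f(\Pi)\to-\tfrac12\langle\ln(\kappa f)\rangle\quad\text{in probability.}$$

*Proof.* Let $(W_t)$ be stationary Gaussian with spectral density $q$, and let $\Pi$ be the pattern of $W=(W_1,\dots,W_d)$. This process is ergodic and has standard normal marginals. Write $\varphi,\Phi$ for the standard normal density and distribution function, and define
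$$a_j=d\int_{(j-1)/d}^{j/d}\Phi^{-1}(v)\,dv .$$
The vector $a$ is increasing, with $\sum_j a_j=0$, $|a|^2\le d$ and $|a|^2/d\to1$. Let $a_\pi$ be its rearrangement in $C_\pi$.

The empirical law of $W$ converges almost surely, weakly and in second moment. Its quantile function therefore converges in $L^2$, which gives
$$|W-a_\Pi|^2/d\to0.\tag{7}$$
By uniform integrability, (7) also holds in mean.

*Step 1: approximate orthogonality to the cone.* Put $w=(K-\kappa I)a_\Pi$. We claim that
$$\delta_d:=\sup_{x\in C_\Pi}\frac{|w\cdot x|}{\sqrt d\,|x|}\to0\quad\text{in probability.}\tag{8}$$

Let $(c_j)$ be the Fourier coefficients of $1/f-\kappa$, and let $\xi_t=\sum_{j\in\mathbb Z}c_{t-j}W_j$. For $\xi=(\xi_1,\dots,\xi_d)$, (2) gives
$$\mathbb E|(K-\kappa I)W-\xi|^2\le2\max q\,\Big(\|K-T_d(1/f)\|^2_{\rm HS}+\sum_{t=1}^d\sum_{j\notin[1,d]}c_{t-j}^2\Big)=o(d).$$
In view of (7), it suffices to prove (8) with $\xi$ in place of $w$.

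The process $(W_t,\xi_t)$ is Gaussian and ergodic, and $\mathbb E\,\xi_0W_0=\langle q/f\rangle-\kappa=0$. Hence $\xi_0$ and $W_0$ are independent. For the positive and negative parts of $\xi_t$, the ergodic theorem gives
$$\frac1d\sum_{t\le d}\xi_t^{\pm}\mathbf 1\{W_t\le v\}\to\Phi(v)\,\mathbb E\,\xi_0^{\pm}.$$
The convergence is uniform in $v$, by monotonicity and continuity of the limit. Subtracting the two limits,
$$U_d:=\max_{j\le d}\Big|\sum_{i\le j}\xi_{\Pi(i)}\Big|=o(d)\quad\text{almost surely.}$$

Now take $x\in C_\Pi$ with $|x|=\sqrt d$, and clip its entries at $\pm A$. By summation by parts, the clipped vector contributes at most $3AU_d$ to $|\xi\cdot x|$. The remainder has norm at most $\sqrt d$ and at most $d/A^2$ nonzero entries. By Cauchy–Schwarz,
$$\frac{|\xi\cdot x|}{d}\le\frac{3AU_d}{d}+\Big(\frac1A+\frac1d\sum_{t\le d}\xi_t^2\mathbf 1\{\xi_t^2>A\}\Big)^{1/2}.$$
Letting $d\to\infty$ and then $A\to\infty$ proves (8). In particular, $w\cdot a_\Pi=o_P(d)$.

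*Step 2: lower bound.* Set $s=1/\kappa$. Then
$$\ln\ell_s(x)=\tfrac12\ln(s^d/\det\Sigma)-\tfrac12x^\top(K-\kappa I)x .$$
The order statistics of $Z\sim\mathcal N(0,sI)$ are independent of its pattern. Applying (7) to i.i.d. variables gives $\mathbb E[|Z-\sqrt s\,a_\pi|^2\mid Z\in C_\pi]=o(d)$, uniformly in $\pi$. Jensen's inequality in (3) now yields
$$\ln L_f(\Pi)\ge\tfrac12\ln(s^d/\det\Sigma)-\tfrac s2\,w\cdot a_\Pi-o(d)=\tfrac12\ln(s^d/\det\Sigma)-o_P(d).$$

*Step 3: upper bound.* Let $b=\sqrt s\,a_\Pi$. Then $Kb=\sqrt\kappa\,a_\Pi+\sqrt s\,w$ and $b^\top Kb=d+o_P(d)$. For every $x$,
$$\tfrac12x^\top Kx\ge x\cdot Kb-\tfrac12b^\top Kb+\tfrac m2|x-b|^2 .$$
By (8), uniformly for $x\in C_\Pi$,
$$\sqrt s\,|w\cdot x|\le\sqrt{sd}\,\delta_d\,(|b|+|x-b|)\le\tfrac m4|x-b|^2+o_P(d).$$
Let $\bar x$ be the mean of the coordinates of $x$. The coordinates of $b$ sum to zero, so $|x-b|^2\ge d\bar x^2$. On $C_\Pi$ we obtain
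$$\tfrac12x^\top Kx\ge\sqrt\kappa\,a_\Pi\cdot x+\tfrac{md}4\bar x^2-\tfrac d2-o_P(d).$$

Change variables to $\bar x$ and the sorted gaps $\Delta_j>0$. The Jacobian is one, and
$$a_\Pi\cdot x=\sum_{j<d}A_j\Delta_j,\qquad A_j=\sum_{i>j}a_i=d\,\varphi(\Phi^{-1}(j/d)).$$
The integral therefore factorizes:
$$\int_{C_\Pi}e^{-\sqrt\kappa\,a_\Pi\cdot x-md\bar x^2/4}\,dx=\sqrt{\frac{4\pi}{md}}\,\prod_{j<d}\frac{\sqrt s}{A_j}=(2\pi es)^{d/2}d^{-d}e^{o(d)}.$$
The last equality uses the Riemann sum $\frac1d\sum_{j<d}\Phi^{-1}(j/d)^2\to1$. Hence
$$p_f(\Pi)\le(s^d/\det\Sigma)^{1/2}(e/d)^de^{o_P(d)}.$$
By Stirling's formula this matches Step 2, and (2) identifies the limit. ∎

**Lemma 3.** *For each $\alpha\in\mathbb R$ there are sets of patterns $B_\alpha=B_{\alpha,d}$ such that $p_{q_\alpha}(B_\alpha)\to1$ and*
$$u(B_\alpha)=e^{d[\Lambda(\alpha)-\alpha\Lambda'(\alpha)]+o(d)},\qquad L_f=e^{d\Lambda'(\alpha)+o(d)}\ \text{ uniformly on }B_\alpha .$$

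*Proof.* Put $q=q_\alpha$, and apply Lemma 2 to the pairs $(f,q)$ and $(q,q)$. By Lemma 1, the limits are $\Lambda'(\alpha)$ and $-\frac12\langle\ln q\rangle$. Let $B_\alpha$ consist of the patterns for which both errors are below a tolerance tending to zero slowly enough. Then $p_q(B_\alpha)\to1$, and
$$u(B_\alpha)=\sum_{\pi\in B_\alpha}\frac{p_q(\pi)}{L_q(\pi)}=e^{d\langle\ln q\rangle/2+o(d)}.$$
Lemma 1 gives the stated exponent. ∎

### A.3 Orders between zero and one

For these orders, Jensen's inequality points in the wrong direction. We use the following case of Lieb's (1990) theorem, also stated in Barthe and Wolff (2018, Theorem 1.2). If $Q$ is a nonnegative quadratic form and $0<c\le1$, the supremum of
$$\int e^{-Q(x)}\prod_{i=1}^d\mu_i(x_i)^c\,dx$$
over probability densities $\mu_i$ on $\mathbb R$ equals the supremum over centered Gaussian densities.

**Lemma 4.** *The bound (5) also holds for $0<\alpha<1$.*

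*Proof. Step 1: product densities.* We show that, uniformly over probability densities $\mu$ on $\mathbb R$,
$$\int\varphi_\Sigma(x)^\alpha\prod_i\mu(x_i)^{1-\alpha}\,dx\le e^{d\Lambda(\alpha)+o(d)}.\tag{9}$$
By Lieb's theorem, we may replace the densities by centered Gaussians with variances $e^{-v_i}$ and maximize over $v$. The integral becomes $(\det\Sigma)^{-\alpha/2}e^{-\Psi(v)/2}$, where
$$\Psi(v)=\ln\det P(v)-(1-\alpha)\sum_iv_i,\qquad P(v)=\alpha K+(1-\alpha)\operatorname{diag}(e^{v_i}).$$

Expansion in principal minors writes $\det P(v)$ as a positive combination of exponentials of linear forms. Hence $\Psi$ is convex. It is coercive because $\det P(v)\ge\prod_i(\alpha m+(1-\alpha)e^{v_i})$. Its gradient is
$$\partial_i\Psi=(1-\alpha)\big(e^{v_i}(P^{-1})_{ii}-1\big).$$
The inequalities $mI\le K\le MI$ imply
$$\alpha m+(1-\alpha)e^{v_i}\le1/(P^{-1})_{ii}\le\alpha M+(1-\alpha)e^{v_i}.$$
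At a minimizer $v^*$, the middle term equals $e^{v_i^*}$. Thus $m\le e^{v_i^*}\le M$ for every $i$.

Let $v^0$ have all coordinates equal to $-\ln s_\alpha$. By (2), the matrix
$$P(v^0)^{-1}/s_\alpha=\big((1-\alpha)I+\alpha s_\alpha K\big)^{-1}$$
differs from $T_d(q_\alpha)$ by $o(\sqrt d)$ in Hilbert–Schmidt norm. The diagonal entries of $T_d(q_\alpha)$ equal $\langle q_\alpha\rangle=1$. Therefore $\|\nabla\Psi(v^0)\|_1=o(d)$.

Since $\|v^*-v^0\|_\infty$ is bounded, convexity gives $\Psi(v^*)\ge\Psi(v^0)-o(d)$. At $v^0$ the integral equals $\mathbb E\,\ell_{s_\alpha}(Z)^\alpha$, so (4) proves (9).

*Step 2: decomposition by histograms.* Fix $B,\eta>0$, and divide $\mathbb R$ into bins of width $\eta$. Vectors with $|x|^2\le Bd$ use a fixed set of $J=O(\sqrt d)$ bins. They therefore produce at most $(d+1)^J=e^{o(d)}$ histograms.

For such a histogram $n$, let $V_n$ be the set of all vectors with that histogram, and put $L_n(\pi)=d!\int_{V_n\cap C_\pi}\varphi_\Sigma$. The set $V_n\cap C_\pi$ has volume $|V_n|/d!$. It lies in a single cube of side $\eta$ that meets the ball $|x|^2\le Bd$. On this cube, $\ln\varphi_\Sigma$ varies by at most $\theta d$, where $\theta=M\eta(\sqrt B+\eta)$. Consequently,
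$$\mathbb E_uL_n^\alpha\le e^{\theta d}\,|V_n|^{\alpha-1}\int_{V_n}\varphi_\Sigma^\alpha .$$

Let $\mu$ be the density equal to $n_k/(d\eta)$ on bin $k$. The product $\prod_i\mu(x_i)$ is constant on $V_n$. Its integral over $V_n$ is at least $(d+1)^{-J}$, by the standard bound for type classes (Cover and Thomas, 2006, Section 11.1). Hence $|V_n|^{-1}\le e^{o(d)}\prod_i\mu(x_i)$ on $V_n$. With (9), this gives
$$\mathbb E_uL_n^\alpha\le e^{d(\Lambda(\alpha)+\theta)+o(d)}$$
uniformly in $n$.

The remainder $L_{\rm out}=L_f-\sum_nL_n$ is nonnegative. By Jensen's inequality and the chi-square tail bound,
$$\mathbb E_uL_{\rm out}^\alpha\le\mathbb P(|X|^2>Bd)^\alpha\le e^{-\alpha c_Bd},$$
where $c_B\to\infty$ as $B\to\infty$. Sum these estimates, using subadditivity of $z\mapsto z^\alpha$. Then let $d\to\infty$, $\eta\to0$ and $B\to\infty$, in that order. ∎

### A.4 Completion of the proof

Lemma 3 gives $\mathbb E_uL_f^\alpha\ge e^{d\Lambda(\alpha)-o(d)}$ for every $\alpha$. The matching upper bound is (5) or Lemma 4, and the cases $\alpha=0,1$ are trivial.

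The limits for the extremes follow from (6) and from Lemma 3 as $\alpha\to\pm\infty$. The entropy formula for $\alpha\ne1$ restates the moment limit.

For $\alpha=1$, note that the convex functions $\frac1d\ln\mathbb E_uL_f^\alpha$ converge to the differentiable function $\Lambda$. Their derivatives at $1$, which equal $(\ln d!-H_1[p_f])/d$, therefore converge to $\Lambda'(1)=R_1(f)$. ∎

## Appendix B. Proof of Theorem 1

Write $L=L_f$ and $\tilde L=d!\,\tilde p$. Tildes on $R$, $\Lambda$, $G$, $s$ and $\ell$ refer to the spectrum $h$.

**Part (a).** By the Hardy–Littlewood–Pólya characterization (Marshall and Olkin, 1979), $\tilde p\prec p_f$ is equivalent to
$$\mathbb E_u(\tilde L-\lambda)_+\le\mathbb E_u(L-\lambda)_+\qquad\text{for all }\lambda>0.\tag{10}$$
Both $L$ and $\tilde L$ have mean one. For each $\lambda$, inequality (10) is therefore equivalent to each of
$$\mathbb E_u(\lambda-\tilde L)_+\le\mathbb E_u(\lambda-L)_+,\qquad\mathbb E_u\min(\tilde L,\lambda)\ge\mathbb E_u\min(L,\lambda).\tag{11}$$

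Suppose (10) fails along a sequence $d\to\infty$, for some $\zeta=\zeta_d$ and $\lambda=e^{dt_d}$. Pass to a subsequence with $t_d\to t\in[-\infty,\infty]$. By the *rate* of a quantity we mean the limiting behavior of $\frac1d$ times its logarithm.

If $t>\tilde R_\infty$ or $t<-\tilde R_{-\infty}$, then by (6) the left side of (10), or of the first inequality in (11), eventually vanishes. This is impossible, so
$$t\in[-\tilde R_{-\infty},\tilde R_\infty]\subset(-R_{-\infty},R_\infty).$$
The hypothesis makes $f$ nonconstant. By Lemma 1, there is a unique $\alpha$ with $\Lambda'(\alpha)=t$. We derive a contradiction in each of three cases.

*Case 1: $t>\tilde R_1$.* Put $\beta=\max(\alpha,1)$. For $\gamma>\beta$ we have $\Lambda'(\gamma)>t$, so eventually $L\ge2\lambda$ on $B_\gamma$. By Lemma 3, the rate of $\mathbb E_u(L-\lambda)_+$ is at least $\Lambda(\gamma)+(1-\gamma)\Lambda'(\gamma)$. Letting $\gamma\downarrow\beta$, it is at least
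$$\Lambda(\beta)+(1-\beta)t.\tag{12}$$

For any $\gamma>1$, we have $(\tilde L-\lambda)_+\le\tilde L^\gamma\lambda^{1-\gamma}$. By (5), the rate of $\mathbb E_u(\tilde L-\lambda)_+$ is at most $\tilde\Lambda(\gamma)+(1-\gamma)t$.

If $\beta>1$, take $\gamma=\beta$. This bound is strictly below (12), because $\tilde\Lambda(\beta)<\Lambda(\beta)$. If $\beta=1$, then (12) is zero, while the bound equals $(\gamma-1)(\gamma\tilde R_\gamma-t)$, which is negative for $\gamma$ near $1$. In both situations (10) eventually holds.

*Case 2: $t<-\tilde R_0$.* Put $\beta=\min(\alpha,0)$. For $\gamma<\beta$, eventually $L\le\lambda/2$ on $B_\gamma$. The rate of $\mathbb E_u(\lambda-L)_+$ is thus at least $t+\Lambda(\gamma)-\gamma\Lambda'(\gamma)$. Letting $\gamma\uparrow\beta$ again gives the lower bound (12).

For any $\gamma<0$, we have $(\lambda-\tilde L)_+\le\tilde L^\gamma\lambda^{1-\gamma}$. By (5), the rate of its mean is at most $\tilde\Lambda(\gamma)+(1-\gamma)t$.

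If $\beta<0$, the choice $\gamma=\beta$ puts this strictly below (12). If $\beta=0$, then (12) equals $t$, while the bound equals $t+\gamma((\gamma-1)\tilde R_\gamma-t)$. This is less than $t$ for $\gamma$ near $0$. So the first inequality in (11) eventually holds.

*Case 3: $-\tilde R_0\le t\le\tilde R_1$.* Choose $\beta\in[0,1]$ with $\tilde\Lambda'(\beta)=t$, and put $s=\tilde s_\beta$. Let $\mathbb P^*$ have density proportional to $\tilde\ell_s^{\,\beta}\varphi_{sI}$. By (4), for small $|\theta|$,
$$\tfrac1d\ln\mathbb E^*\tilde\ell_s^{\,\theta}\to\tilde G(\beta+\theta,s)-\tilde G(\beta,s).$$
The derivative of this limit at $\theta=0$ is $t$. Chernoff's inequality then gives $\frac1d\ln\tilde\ell_s\to t$ in $\mathbb P^*$-probability. Applying Jensen's inequality in (3),
$$\mathbb E_u\min(\tilde L,\lambda)\ge\mathbb E\min(\tilde\ell_s,\lambda)=\mathbb E\big[\tilde\ell_s^{\,\beta}\big]\;\mathbb E^*\big[\tilde\ell_s^{-\beta}\min(\tilde\ell_s,\lambda)\big].$$
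The rate of the left side is therefore at least
$$\tilde\Lambda(\beta)+(1-\beta)t.\tag{13}$$

For $0<\gamma<1$, we have $\min(L,\lambda)\le L^\gamma\lambda^{1-\gamma}$. By Lemma 4, the rate of its mean is at most $\Lambda(\gamma)+(1-\gamma)t$. A suitable $\gamma$ makes this strictly smaller than (13):

- If $0<\beta<1$, take $\gamma=\beta$. Here $\Lambda(\beta)<\tilde\Lambda(\beta)$, because $\beta(\beta-1)<0$.
- If $\beta=1$, then $t=\tilde R_1$ and (13) is zero. The bound is $(1-\gamma)(\tilde R_1-\gamma R_\gamma)$, which is negative for $\gamma$ near $1$.
- If $\beta=0$, then $t=-\tilde R_0$ and (13) equals $t$. The bound is $t+\gamma(\tilde R_0-(1-\gamma)R_\gamma)$, which is less than $t$ for $\gamma$ near $0$.

So the second inequality in (11) eventually holds. Every case gives a contradiction, which proves (a).

**Part (b).** Suppose $p_h\prec p_f$ for infinitely many $d$. For $\alpha\ne0,1$, the function $z^\alpha/(\alpha(\alpha-1))$ is convex, so Theorem 2 gives $R_\alpha(h)\le R_\alpha(f)$. Continuity extends this to $\alpha=0,1$. Comparing the largest and the smallest entries extends it to $\alpha=\pm\infty$. This contradicts the hypothesis.

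**Part (c).** Apply Lemma 3 to $h$ with $\alpha=1$, for which $q_1=h/\langle h\rangle$. It gives a set of $k=d!\,e^{-dR_1(h)+o(d)}$ patterns whose $p_h$-probability tends to one. Hence $S_k(p_h)\to1$.

Choose $t$ with $R_1(f)<t<R_1(h)$, and let $\lambda=e^{dt}$. For $\gamma>1$,
$$S_k(p_f)\le\frac{\lambda k}{d!}+\lambda^{1-\gamma}\,\mathbb E_uL^\gamma .$$
The first term tends to zero. By (5), so does the second when $\gamma$ is close enough to $1$. ∎
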